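\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{que}[equation]{Question}
\newtheorem*{remark*}{Remark}
\newcommand{\Rp}{\mathcal{R}^+}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title[Invertible psc-metrics]{Invertible metrics and $H$-space structures on spaces of metrics of positive scalar curvature}
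\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a homotopy-associative, homotopy-commutative $H$-space structure on
$\Rp(M)$ for manifolds of dimension at least five which need not be nullcobordant.
It exists for spin manifolds with trivial class in $ko_*(B\pi_1(M))$, and for every
bundle with fibrewise positive scalar curvature over a base of dimension at least
two. This proves new cases of a conjecture of Ebert and Wiemeler, including the
last open simply connected one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a closed manifold $M$, write $\Rp(M)$ for the space of metrics of positive
scalar curvature (psc-metrics) with the $C^\infty$-topology. Frenck \cite{Fr21}
made $\Rp(M)$ into an $H$-space when $\dim M\ge6$ and $M$ bounds in its own
tangential $2$-type. We weaken both assumptions. Let $\pi=\pi_1(M)$ and let
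$f\colon M\to B\pi$ classify the universal cover. Our main result replaces
vanishing in cobordism by vanishing in homology (the version for arbitrary
$2$-types is Theorem \ref{thm:general}).

\begin{thma}\label{A}
Let $M$ be a closed connected manifold of dimension $n\ge5$. Assume that either
\begin{enumerate}
\item $M$ is spin and $f_*[M]=0\in ko_n(B\pi)$, or
\item $M$ is oriented, its universal cover is not spin, and $f_*[M]=0\in H_n(B\pi;\Z)$.
\end{enumerate}
Then $\Rp(M)$ is a homotopy-associative, homotopy-commutative $H$-space. It is
homotopy equivalent to $\Rp(M_0)$ for every $n$-manifold $M_0$ which has the same
tangential $2$-type and is nullcobordant in it.
\end{thma}

The multiplication is geometric. Surgeries turn $M\amalg M$ into a manifold $Y$
with the $2$-type of $M$, and they induce a map
$\beta\colon\Rp(M)\times\Rp(M)\to\Rp(Y)$. We single out \emph{invertible}
metrics $u$, for which $\beta(u,\_)$ is a homotopy equivalence, and put
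$\mu_u=\beta(u,\_)^{-1}\circ\beta$. The work lies in finding such a metric. Our
main source of them needs no assumption on the fundamental group, on spin
structures or on orientability.

\begin{thma}\label{B}
The conclusions of Theorem \ref{A} hold for every closed connected manifold of
dimension at least $5$ which is a fibre bundle with a fibrewise psc-metric over a
base of dimension at least $2$. In particular they hold for $F\times N$, whenever
$F$ admits a psc-metric and $\dim N\ge2$.
\end{thma}

For many groups no hypothesis beyond $\Rp(M)\ne\emptyset$ remains.

\begin{cora}\label{C}
Let $M$ be a closed connected oriented manifold of dimension $n\ge5$ which admits
a psc-metric. The conclusions of Theorem \ref{A} hold in each of the following cases.
\begin{enumerate}
\item $M$ is spin and $\pi$ has cohomological dimension at most $n+4$.
\item The universal cover is not spin and $H_n(B\pi;\Z)$ is torsion-free.
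\item $\pi$ is finite with periodic cohomology, and $M$ is spin or its universal
cover is not spin.
\end{enumerate}
\end{cora}

\begin{remark*}
Parts (1) and (2) use the recent preprints \cite{MWXYZ} and \cite{OA}. Nothing
else in this paper depends on them, and (2) does not when $H_n(B\pi;\Z)=0$.
\end{remark*}

The closest earlier work is by Ebert and Wiemeler \cite{EW}. They conjecture that
in dimensions $\ge5$ the homotopy type of a non-empty $\Rp(M)$ depends only on the
dimension and the $2$-type of $M$. Building on Korda\ss\ \cite{Ko}, they prove this
for simply connected spin manifolds, and for spin manifolds with certain
fundamental groups such as free and free abelian ones. They also prove it for
simply connected non-spin manifolds of dimension $\neq8$, leaving open the case of
$\CP^2\times\CP^2$. Corollary \ref{C} proves their conjecture for the $2$-types
listed there, and (2) settles that case. Theorem \ref{B} proves it for all
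$2$-types after multiplying by $S^2$, by a Bott manifold, or by any other closed
connected manifold of dimension $\ge2$.

Ebert and Wiemeler cut a manifold into two halves with stable metrics. We instead
remove \emph{two copies} of the manifold by surgeries. The key step, Proposition
\ref{prop:fibrewise}, trades a surgery of codimension \emph{two}, multiplied by a
psc-manifold, for surgeries of codimension at least three. The flexibility behind
it is known from circle actions with fixed sets of codimension two, see Wiemeler
\cite{Wi} and B\"ar--Hanke \cite{BH}. The passage from bundles to homology follows
the pattern of the existence theorems of Stolz, Jung and F\"uhring
\cite{St,RS,Fu13}.

We do not prove the statement one would most like to have, namely that $\Rp(M)$ is
an $H$-space whenever it is non-empty and $\dim M\ge5$. That would be Theorem
\ref{B} with a point as base. The final Section \ref{sec:comparison} identifies
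the missing step and compares $\mu_u$ with the known multiplications.

\section{Tangential structures and invertible metrics}\label{sec:inv}

Fix $n\ge5$ and let $\theta\colon B\to B\mathrm O$ be the stable tangential
$2$-type of some closed connected manifold. In the two cases of Theorem \ref{A},
$B$ is $B\Spin\times B\pi$ and $B\SO\times B\pi$. A closed $n$-dimensional
$\theta$-manifold $Z$ is \emph{reduced} if $Z\to B$ is $2$-connected. We write
$\bar Z$ for $Z$ with the opposite structure.

A surgery along $\varphi\colon S^p\times D^q\hookrightarrow Z$, $p\ge-1$, comes
with a $\theta$-structure on its trace unless we say otherwise. It is
\emph{admissible} if $q\ge3$ and \emph{low} if $p\le1$. Every closed
$\theta$-manifold can be made reduced by low surgeries. A reduced manifold can be
reached from any $\theta$-cobordant one by admissible surgeries; see
\cite[proof of Theorem 1.5]{EF}.

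A \emph{torpedo} is a rotationally symmetric metric on a disc which is cylindrical
near the boundary and has nonnegative sectional curvature, positive at the centre.
(In dimension one it is an interval.) For $q\ge3$, the metrics of the form
``round $+$ torpedo'' on $\varphi(S^p\times D^q)$ form a weakly equivalent subspace
of $\Rp(Z)$; this is Chernysh's refinement \cite{Ch,EF} of the Gromov--Lawson
theorem \cite{GL}. Gluing in ``torpedo $+$ round'' on $D^{p+1}\times S^{q-1}$
defines a homotopy class
\[\cS_\varphi\colon\Rp(Z)\to\Rp(Z_\varphi).\]
For $p=-1$ it adds a round sphere. It is independent of the radii and the torpedoes
and is invariant under isotopies of $\varphi$. Disjoint surgeries commute, and
$\cS_\varphi$ is a homotopy equivalence if $p\ge2$. The spaces $\Rp(Z)$ have the
homotopy type of CW-complexes. Equations between maps are meant up to homotopy, and
$a\doteq b$ means that $a=\psi\circ b$ for a homotopy equivalence $\psi$.

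\begin{lem}\label{lem:cancel}
If $\varphi,\varphi'$ are admissible and their handles cancel geometrically, then
$\cS_{\varphi'}\cS_\varphi$ is a homotopy equivalence.
\end{lem}

\begin{proof}
The pair is supported in a disc. Write $Z=Z\#S^n$ and commute both surgeries with
the connected sum. The composite becomes $g\mapsto g\#g_1$, where $g_1$ arises from
the round metric $g_\circ$ by the two surgeries. By Walsh's cancellation theorem
\cite{Wa11}, $g_1$ is isotopic to $g_\circ$. Connected sum with $g_\circ$ is an
equivalence by Chernysh's theorem.
\end{proof}

\begin{lem}\label{lem:low}
A sequence of low surgeries between reduced manifolds induces a homotopy equivalence.
\end{lem}

\begin{proof}
We claim that any sequence $b$ of low surgeries on a reduced $Z$ can be continued
by a low sequence $c$, such that the result is reduced and $\cS_c\cS_b$ is an
equivalence. First let $b$ be a single surgery.

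If $p=-1$, join the new sphere to $Z$. If $p=0$, use that $\pi_1Z\to\pi_1B$ is onto
to close up the core of the handle to a circle which is nullhomotopic in $B$, and
do surgery on this circle. In both cases Lemma \ref{lem:cancel} applies. If $p=1$,
the circle bounds an embedded disc in $Z$. As $\pi_2Z\to\pi_2B$ is onto, we may
choose the disc such that its union with the core is nullhomotopic in $B$. Then the
framing extends over the disc, so the result is $Z\#(S^2\times S^{n-2})$, which is
reduced. The surgery on $S^2$ (we need no $\theta$-structure for it) is admissible,
cancels $b$ and induces an equivalence. So $\cS_b$ is itself an equivalence.

In general, let $a$ be the first surgery of $b$ and $a'$ its continuation as above.
By general position $a'$ commutes with the rest of $b$, and the claim follows by
induction on the length of $b$.

If the target of $b$ is reduced, the claim applies to $c$ as well. Thus $\cS_c$ has
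a left and a right inverse, and $\cS_b$ is an equivalence.
\end{proof}

For a closed $\theta$-manifold $Z$ let $r_Z\colon\Rp(Z)\to\Rp(\widehat Z)$ be
induced by low surgeries leading to a reduced manifold $\widehat Z$.

\begin{prop}\label{prop:r}
The map $r_Z$ is well defined up to $\doteq$. For every admissible surgery,
$r_{Z_\varphi}\circ\cS_\varphi\doteq r_Z$. In particular, every admissible sequence
from $Z$ to a reduced manifold induces $r_Z$, up to $\doteq$.
\end{prop}

\begin{proof}
Given two low sequences, make them disjoint, perform both, and continue until the
result is reduced. Lemma \ref{lem:low} gives the first assertion, and with it the
second when $\varphi$ is low. If $2\le p\le n-3$, choose the low surgeries on $Z$
disjoint from $\varphi$. Then $\varphi$ is a surgery on $\widehat Z$ which induces
an equivalence. Its trace is $2$-connected relative to both ends, so its result is
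reduced. This result arises from $Z_\varphi$ by low surgeries.
\end{proof}

Write $u\sim v$ if two psc-metrics on $\theta$-manifolds are related by a chain of
isotopies, $\theta$-diffeomorphisms and admissible surgeries, in either direction.
On manifolds with boundary all these take place in the interior.

\begin{definition}
A psc-metric $u$ on a closed $\theta$-manifold $P$ is \emph{invertible} if
$m_u\colon g\mapsto r_{X\amalg P}(g\amalg u)$ is a homotopy equivalence for every
reduced $X$. Let $I_n^\theta\subset\Omega_n^\theta$ be the set of classes of
manifolds which carry an invertible metric.
\end{definition}

\begin{lem}\label{lem:units}
Invertibility is preserved by $\sim$, and $u\amalg v$ is invertible if and only if
$u$ and $v$ are. In particular $u$ is invertible if $u\amalg v\sim\emptyset$. The
set $I_n^\theta$ is a subgroup, and every reduced manifold with class in
$I_n^\theta$ carries an invertible metric.
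\end{lem}

\begin{proof}
The first assertion follows from Proposition \ref{prop:r}, which also gives
$m_vm_u\doteq m_{u\amalg v}\doteq m_um_v$. If $u\amalg v$ is invertible, then in
the chain $m_u,m_v,m_u$ both consecutive composites are equivalences, hence so are
the three maps. The converse is clear, and so is the invertibility of the empty
metric.

Thus $I_n^\theta$ is closed under sums. Let $u$ be invertible on $P$, and let $X$
be reduced with $[X]=-[P]$. We may take $\widehat\emptyset$ as the target of $m_u$.
Since $m_u$ is onto on $\pi_0$, some $v\in\Rp(X)$ satisfies
$v\amalg u\sim\emptyset$. Hence $-[P]\in I_n^\theta$. For the last assertion,
transport an invertible metric along admissible surgeries.
\end{proof}

\begin{thm}\label{thm:general}
Let $M$ be reduced with $[M]\in I_n^\theta$. Then $\Rp(M)\simeq\Rp(M_0)$ for every
reduced nullcobordant $M_0$. Each invertible $u\in\Rp(M)$ is the neutral element of
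a homotopy-associative, homotopy-commutative multiplication $\mu_u$ on $\Rp(M)$.
\end{thm}

\begin{proof}
The equivalence is $m_u$ for $X=M_0$. Let $\beta=r_{M\amalg M}$, with target
$\Rp(Y)$. Put $\gamma=r_{Y\amalg M}\circ(\beta\times\id)$, so that
$\gamma\doteq r_{M\amalg M\amalg M}$. Inserting $u$ in any two arguments of
$\gamma$ gives an equivalence. If $\tau$ swaps these two arguments, then
$\gamma\tau=\psi\gamma$ for an equivalence $\psi$, by Proposition \ref{prop:r}.
Inserting $u$ in both shows that $\psi=\id$. So $\gamma$ is symmetric.

Define $\mu=\mu_u=\beta(u,\_)^{-1}\circ\beta$. Then $\mu(u,\_)=\id$ and
$\gamma(u,\mu(g_1,g_2),g_3)=\gamma(g_1,g_2,g_3)$, as maps. By symmetry,
\[\gamma(u,u,\mu(g_1,g_2))=\gamma(g_1,g_2,u),\qquad
\gamma(u,u,\mu(\mu(g_1,g_2),g_3))=\gamma(g_1,g_2,g_3).\]
As $\gamma(u,u,\_)$ is an equivalence, both $\mu$ and $\mu\circ(\mu\times\id)$ are
symmetric. Therefore $\mu$ is commutative, unital and associative.
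\end{proof}

\section{A calculus of hypersurfaces}

We shall prove relations $u\sim v$ by moving hypersurfaces. At a regular point of a
level set $Z$ of a function $\Phi$ on $(Y,G)$, with unit normal $\nu$, the Gauss
equation reads
\begin{equation}\label{gauss}
\scal_Z=\scal_G-2\,\mathrm{Ric}_G(\nu,\nu)
+2\sigma_2\bigl(\nabla^2\Phi|_{\nu^\perp}\bigr)/|\nabla\Phi|^2 .
\end{equation}
Here $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. Let
$\cK$ be the set of symmetric forms whose restriction to every hyperplane has
$\sigma_1>0$ and $\sigma_2>0$. It is an open convex cone, because G\aa rding's cone
$\{\sigma_1>0,\sigma_2>0\}$ is. Forms in the latter have at least two positive
eigenvalues, so forms in $\cK$ have at least three.

\begin{lem}\label{lem:thin}
Let $(g,\chi)$ range over a compact family of metrics and functions on a compact
manifold $X$. On $X\times\R^q$ with the product metric put
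$\Phi=|y|^2-\eps^2\chi(x)$. Assume that either
\begin{enumerate}
\item $q\ge3$, or
\item $q=2$, $\scal_g>0$, and on $\{\chi\ge0\}$ we have $\Delta\chi\le0$ and
$\chi+|\nabla\chi|^2-\Delta\chi>0$.
\end{enumerate}
Then for all small $\eps$, the set $\{\Phi=0\}$ has positive scalar curvature at
its regular points, and $\nabla^2\Phi\in\cK$ at its singular points.
\end{lem}

\begin{proof}
Let $\nu$ be any unit vector and $a$ the squared norm of its $X$-component. The
Hessian of $|y|^2$ has on $\nu^\perp$ the eigenvalue $2$ with multiplicity $q-1$,
one eigenvalue $2a$, and zeros. So $\sigma_1(\nabla^2\Phi|_{\nu^\perp})>0$ for
small $\eps$. On $\{\Phi=0\}$ we have
\[N^2:=|\nabla\Phi|^2=4\eps^2\chi+\eps^4|\nabla\chi|^2\le C\eps^2 .\]
If $q\ge3$, then $2\sigma_2\ge8-C\eps^2$, and \eqref{gauss} gives the result.

Let $q=2$. The form $E=-\eps^2\nabla^2\chi|_{\nu^\perp}$ has trace
$-\eps^2\Delta\chi+O(\eps^2a)$. It vanishes on the eigenvector for the eigenvalue
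$2$, which lies in $\R^2$. Expanding $2\sigma_2=(\mathrm{tr})^2-|\cdot|^2$ gives
\[2\sigma_2(\nabla^2\Phi|_{\nu^\perp})=8a-4\eps^2\Delta\chi+O(\eps^2a+\eps^4).\]
At a singular point $\chi=0$ and $\nabla\chi=0$. There $-\Delta\chi$ is uniformly
positive, and hence $\nabla^2\Phi\in\cK$. At a regular point the normal has
$a=\eps^4|\nabla\chi|^2/N^2\ge\eps^2|\nabla\chi|^2/C$, and
$N^2\mathrm{Ric}(\nu,\nu)=O(\eps^2a)$. Thus
\begin{align*}
N^2\scal_Z&\ge4\eps^2\chi\,\scal_g+4a-4\eps^2\Delta\chi-C'\eps^4\\
&\ge c\,\eps^2(\chi+|\nabla\chi|^2-\Delta\chi)-C'\eps^4>0.\qedhere
\end{align*}
\end{proof}

If $\chi(s)$ is a concave function of one variable which has a simple zero and then
becomes constant, then $\{|y|^2=\eps^2\chi(s)\}\subset\R\times\R^q$ is a convex
hypersurface, and its metric is a torpedo.

\begin{lem}\label{lem:sweep}
Let $\Phi_c$, $c_0\le c\le c_1$, be a smooth family of functions on a Riemannian
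$\theta$-manifold $(Y^{n+1},G)$. Suppose that the zero sets $Z_c$ lie in a compact
set, are independent of $c$ near $\partial Y$, and have positive scalar curvature
at their regular points. Suppose further that only finitely many $Z_c$ are
singular, each with $c_0<c<c_1$ and with a single, interior, singular point. At
such a point let $\nabla^2\Phi_c$ be nondegenerate and in $\cK$, and let
$\Phi_{c'}=\Phi_c+\lambda(c'-c)$ nearby, with $\lambda\neq0$. Then
$Z_{c_0}\sim Z_{c_1}$.
\end{lem}

\begin{proof}
It suffices to cross one singular point. Take normal coordinates
$v=(x,y)\in\R^j\times\R^q$ there, adapted to the negative and positive eigenspaces
of the Hessian. Then $q\ge3$.

\emph{Step 1: the model.} Let $\kappa\colon\R^j\to[0,1]$ be radial and
nonincreasing, equal to $1$ for $|x|\le3$ and to $0$ for $|x|\ge4$. On
$\{|x|\le5\}$ consider the following two paths of pairs $(g,\chi)$, one for each
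sign. Start with the flat metric and $\chi=|x|^2\pm\delta\kappa$, and increase
$\delta$ from $0$ to $1$. Then deform the metric, within $|x|<4$, until
$\{|x|\le3\}$ is a torpedo which is cylindrical for $|x|\ge\frac12$. Finally deform
$\chi$ linearly to radial functions $\chi_\pm$ as follows:
\begin{itemize}
\item both equal $|x|^2$ for $|x|\ge4$, and they agree for $|x|\ge2$;
\item $\chi_+$ is positive, and equals $1$ for $|x|\le3$;
\item $\chi_-$ has the sign of $|x|-1$, has a simple zero at $|x|=1$, and is
concave in arclength for $1\le|x|\le3$.
\end{itemize}
Fix $\eps$ as in Lemma \ref{lem:thin}(1) for this family. For $\delta>0$ the
hypersurfaces $\{|y|^2=\eps^2\chi\}$ then form two psc-isotopies. Over
$\{|x|\le3\}$ one ends with ``round $+$ torpedo'' on $S^{j-1}\times D^q$, and the
other with ``torpedo $+$ round'' on $D^j\times S^{q-1}$. Elsewhere their ends
agree. So the ends differ by an admissible surgery.

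\emph{Step 2: reduction to the model.} Let $Q_0$ be the quadratic part of $\Phi_c$,
let $Q_1=|y|^2-\eps^2|x|^2$, and put $Q_s=(1-s)Q_0+sQ_1$. All $Q_s$ are
nondegenerate and lie in $\cK$. For $\eta>0$ choose a cutoff $\omega(r)\in[0,1]$,
$r=|v|$, which is $1$ near $0$, vanishes for $r\ge\eta$, and satisfies
$|r\omega'|,|r^2\omega''|\le\eta$. Consider
\[\Phi^s=(1-s\omega)\Phi_c+s\omega Q_1,\qquad
G^s=(1-s\omega)G+s\omega G_{\mathrm{eucl}}.\]
The curvature of $G^s$ is bounded independently of $\eta$. For $r\le\eta$, the
Hessian and gradient of $\Phi^s$ differ from those of $Q_{s\omega(r)}$ by $O(\eta)$
and $O(\eta r)$. So for small $\eta$ the origin is the only critical point in this
ball, and by \eqref{gauss} the level sets there have $\scal\ge c'r^{-2}-C>0$. This
gives psc-isotopies of the $Z_{c'}$ with $c'\neq c$ near $c$. After rescaling, we
may therefore assume that $G$ is flat and $\Phi_c=Q_1$ on a large ball.

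For $c'$ close to $c$, deform $\Phi_{c'}$ linearly to the function which is
$Q_1+\lambda(c'-c)\kappa$ in the model region and $\Phi_c$ outside. Over
$\{|x|\le3\}$ nothing changes. Elsewhere the zero sets stay close to the regular
part of $Z_c$, so they keep positive scalar curvature. We have reached the two
isotopies of Step 1. All $\theta$-structures are inherited from $Y$.
\end{proof}

We also use the standard fact that a path of psc-metrics on a closed manifold $N$,
traversed slowly, defines a psc-metric on $N\times[0,L]$ with cylindrical ends.
This works continuously in compact families. We call such a metric a \emph{slow
collar}. A slow collar followed by its reverse is isotopic to a cylinder relative
to the boundary.

\begin{prop}\label{prop:fibrewise}
Let $(F,g_F)$ be a closed psc-manifold, let $p\ge-1$, $q\ge2$ and
$\dim F+p+q=n$. There are metrics $h_-$ on $S^p\times D^q$ and $h_+$ on
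$D^{p+1}\times S^{q-1}$, with the same cylindrical boundary and with $\scal\ge0$,
such that
\[g_F+t^2h_-\ \sim\ g_F+t^2h_+\]
for all $t\ge1$ and every $\theta$-structure on $F\times D^{p+1}\times D^q$.
\end{prop}

\begin{proof}
We may treat the components of $F$ one after the other, with a common choice of the
parameters below. So let $F$ be connected. Give $D^{p+1}$ a torpedo metric and let
$X=F\times D^{p+1}$; this is a psc-manifold with a cylindrical collar. Put
$h_+=g_{D^{p+1}}+\eps^2g_{S^{q-1}}$, so that $g_F+h_+$ is the metric of
$\{|y|=\eps\}\subset X\times\R^q$. Fix a concave nondecreasing function $b$ with
$b(s)=s$ for $s\le\frac12$ and $b(s)=1$ for $s\ge2$. For a Morse function $\Theta$
with distinct critical values and a large constant $\Lambda$ we consider
\[\chi_c=b(\Lambda(\Theta-c)),\qquad Z_c=\{|y|^2=\eps^2\chi_c\}.\]

\emph{The case $q\ge3$.} Let $\Theta$ be the outward coordinate on the collar of
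$X$, and smaller elsewhere. For very negative $c_0$ we have $\chi_{c_0}=1$. For
$c_1$ a value in the middle of the collar, $Z_{c_1}$ is
$F\times S^p\times(\text{torpedo})$, and this defines $h_-$. (If $p=-1$, take
$c_1>\max\Theta$, so that $Z_{c_1}=\emptyset$.) For small $\eps$, Lemmas
\ref{lem:thin}(1) and \ref{lem:sweep} give $Z_{c_0}\sim Z_{c_1}$.

\emph{The case $q=2$.} Now $\dim X=n-1\ge4$. Isotope the psc-metric of $X$, away
from the collar, until it contains a torpedo $D^{n-1}$ with a cylindrical neck.
This induces a psc-isotopy on $X\times S^1_\eps$ for every $\eps$. Let $X'$ be $X$
without the cap of the torpedo, viewed as a cobordism from $S^{n-2}$ to
$\partial X$.

Since $X'$ is connected, it has a Morse function $\phi$ without interior local
minima which is the arclength coordinate on the neck and on the collar, and takes
intermediate values in between. At each critical point the Hessian has a negative
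direction. After composing $\phi$ with a diffeomorphism supported near these
points, we have $\Delta\phi<0$ at each of them. For large $C$ the function
$\Theta=-e^{-C\phi}$ then satisfies
\[\Delta\Theta=Ce^{-C\phi}(\Delta\phi-C|\nabla\phi|^2)<0\quad\text{on }X'.\]
As $b$ is concave and nondecreasing, $\Delta\chi_c\le0$, with strict inequality
where $\chi_c=0$. So Lemma \ref{lem:thin}(2) applies.

Let $c_0$ be a value in the middle of the neck, and choose $c_1$ as before. On the
neck and on the collar $\chi_c$ is concave in arclength. Hence $Z_{c_0}$ arises
from $X\times S^1_\eps$ by replacing $D^{n-1}\times S^1$ with
$S^{n-2}\times(\text{torpedo})$, which is an admissible surgery. Lemma
\ref{lem:sweep} gives $Z_{c_0}\sim Z_{c_1}$. The hypersurface $Z_{c_1}$ lies over
the collar, where the metric was not changed, so it has the required form
$g_F+h_-$.

This proves the assertion for $t=1$. Let $h_\partial$ be the boundary metric. All
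$g_F+s^2h_\partial$ and $g_F+s^2h_\pm$ are psc-metrics. Lowering $s$ from $t$ to
$1$ and inserting slow collars, we isotope $g_F+t^2h_\pm$, relative to the
boundary, to the union of $g_F+h_\pm$ with one and the same collar.
\end{proof}

\begin{remark*}
For $q\ge3$ and $t=1$ the proof does not use $\scal(g_F)>0$, and it works for all
small $\eps$. Its curvature estimates are local. So it applies equally if
$F\times\R^q$ is replaced by a flat Euclidean vector bundle over $F$.
\end{remark*}

\section{Constructing invertible metrics}

Everything in this section holds for every $\theta$-structure on the manifolds in
question.

\subsection{Fibre bundles}
Let $E\to V$ be a bundle with closed fibres over a compact base, and let $\gamma$
be a fibrewise psc-metric. A horizontal distribution and a metric $h$ on $V$ define
metrics $\gamma+t^2h$. By O'Neill's formulas their scalar curvature converges to
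that of the fibres as $t\to\infty$, uniformly in compact families of data. For
large $t$ we call these psc-metrics \emph{adiabatic}. Deforming the data changes
them by a psc-isotopy.

\begin{prop}\label{prop:bordism}
Let $\mathcal V$ be a cobordism from $V_0$ to $V_1$ relative to the boundary, with
$\dim\mathcal V\ge3$. Let $\mathcal E^{n+1}\to\mathcal V$ be a bundle with a
fibrewise psc-metric which is constant along the vertical boundary. Choose data on
$V_0$ and $V_1$ which agree near the boundary. Then for large $t$ the adiabatic
metrics over $V_0$ and $V_1$ are related by $\sim$.
\end{prop}

\begin{proof}
We may assume that $\mathcal V$ has a single handle $D^{p+1}\times D^q$. Since
$(p+1)+q\ge3$, we may assume $q\ge2$ after exchanging $V_0$ and $V_1$. The handle
is contractible, so we can deform the data until the bundle over it is a product
with constant fibre metric $g_F$ and trivial horizontal distribution. Next deform
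the base metrics until they are $h_-$ on $S^p\times D^q$, are $h_+$ on
$D^{p+1}\times S^{q-1}$, and agree elsewhere. Apply Proposition \ref{prop:fibrewise}.
\end{proof}

\begin{thm}\label{thm:bundles}
If $V$ is closed and $\dim V\ge2$, then adiabatic metrics on $E^n$ are invertible.
\end{thm}

\begin{proof}
View $V\times[0,1]$ as a cobordism from $V\amalg V$ to $\emptyset$. By Proposition
\ref{prop:bordism}, the union of two copies of the metric on $E\amalg\bar E$ is
related by $\sim$ to $\emptyset$. Apply Lemma \ref{lem:units}.
\end{proof}

\subsection{Unions of disc bundles}
The next result is a counterpart of the splittings in \cite[Section 3]{EW}. Here
one of the bundles may have rank two.

\begin{prop}\label{prop:discs}
Let $Z^n=D(\xi_0)\cup D(\xi_1)$ be closed. Let $\xi_0$ have rank $\ge2$ and a
psc-manifold $T_0$ as base, and let $\xi_1$ be flat of rank $\ge3$. Suppose that
the two connection metrics with small round fibres on $S(\xi_0)=S(\xi_1)$ are
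isotopic psc-metrics. Then $Z$ carries an invertible metric.
\end{prop}

\begin{proof}
Let $u$ consist of connection metrics with small torpedo fibres on the disc
bundles, joined by a slow collar. Apply the remark after Proposition
\ref{prop:fibrewise} to $\xi_1$, with $p=0$. It replaces the two copies of
$D(\xi_1)$ in $Z\amalg\bar Z$ by a cylinder over $S(\xi_1)$. After cancelling the
two slow collars we are left with the double of $D(\xi_0)$. This is
$S(\xi_0\oplus\R)\to T_0$ with double torpedoes as fibres.

Deform the fibres to round spheres through rotationally symmetric metrics of
nonnegative curvature. As the fibres are small and $T_0$ has positive scalar
curvature, this is a psc-isotopy. It ends in an adiabatic metric over a base of
dimension $\ge2$. Theorem \ref{thm:bundles} and Lemma \ref{lem:units} show that $u$
is invertible.
\end{proof}

\begin{cor}\label{cor:examples}
The following closed $n$-manifolds carry invertible metrics:
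\begin{enumerate}
\item bundles with fibre $\CP^2$ or $\HP^2$ whose structure group acts by isometries;
\item products $S^m/\Gamma\times N$, where $m\ge3$ is odd, $N$ is arbitrary, and
$\Gamma$ is a cyclic or generalised quaternion group acting freely and linearly.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem \ref{thm:bundles} we may assume that the base is a point or a
circle. We may further assume that the monodromy fixes a point of the fibre. Let
$\xi_1$ be the normal bundle of the resulting section, and $\xi_0$ the normal
bundle of its fibrewise cut locus, a bundle of projective lines. The Berger metrics
obtained by shrinking the Hopf fibres of the round sphere have positive scalar
curvature and are invariant under the monodromy. They provide the isotopy required
in Proposition \ref{prop:discs}.

(2) If $m=3$, then $\dim N\ge2$ and Theorem \ref{thm:bundles} applies. Otherwise
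the representation splits as $W_0\oplus W_1$ with $\dim W_0\ge2$ and
$\dim W_1\ge4$. Use the decomposition of the sphere into $D(W_0)\times S(W_1)$ and
$S(W_0)\times D(W_1)$, and a large metric on $N$. The required isotopy changes the
radii of $S(W_0)\times S(W_1)$.
\end{proof}

\subsection{Manifolds with local product structures}
Fix closed psc-manifolds $(P_i,g_i)$, $1\le i\le r$, and write
$P_J=\prod_{i\in J}P_i$. A \emph{product cover} of a closed manifold $Z$ consists
of open sets $U_i=P_i\times V_i$, a metric $h$, and functions $\rho_i\ge0$ with
compact support in $U_i$ and $\sum\rho_i>0$, subject to the following condition.
Each $\bigcap_{i\in J}U_i$ is a product $P_J\times V_J$, compatibly with the
splittings of the $U_i$. On it $h=\sum_{i\in J}g_i+h_J$, and all $\rho_j$ are
pulled back from $V_J$. Compare \cite{Fu13,Ha}, where metrics like the ones below
are used for the existence problem.

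\begin{prop}\label{prop:cover}
If $Z^n$ has a product cover with $\dim V_i\ge2$ for all $i$, then $Z$ carries an
invertible metric.
\end{prop}

\begin{proof}
Rescale the $\rho_i$ so that $\max_i\rho_i>3$ everywhere. A \emph{weight} is a
tuple of smooth functions $\lambda_i\ge0$ of $(\rho_1,\dots,\rho_r)$, such that
$\lambda_i=0$ where $\rho_i\le\frac12$ and $\sum\lambda_i>0$ on $Z$. Weights form a
convex set.

Let $N\subset Z\times\R$ be a closed hypersurface $\{z^2=\phi\}$, where $\phi$ is a
function of the $\rho_i$. It inherits the product structures. Take the metric
induced by $t^2(h+dz^2)$ and replace each summand $t^2g_i$ by
$t^{2-2\lambda_i}g_i$. The formula for multiply warped products gives
\[t^2\scal=\sum_it^{2\lambda_i}\scal(g_i)+O(\log^2t),\]
where the sum runs over the $U_i$ containing the given point. So for large $t$ we
obtain a psc-metric on $N$, whose isotopy class does not depend on the weight.

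Let $\kappa\ge0$ be smooth and vanish exactly on $(-\infty,3]$. For a small generic
$c>0$ put
\[\phi_k=\sum_{i\le k}\kappa(\rho_i)-c,\qquad N_k=\{z^2=\phi_k\}.\]
Then $N_0=\emptyset$ and $N_r=Z\amalg\bar Z$. By Lemma \ref{lem:units} it suffices
to show $N_{k-1}\sim N_k$.

Choose a weight with $\lambda_k=1$ and all other $\lambda_i=0$ on
$\{\rho_k\ge2\}$. Over $\{\rho_k\le3\}$ the two hypersurfaces and their metrics
coincide. Let $d\in(2,3)$ be a regular value of $\rho_k$ on $N_{k-1}$. Over
$\{\rho_k\ge d\}$ the hypersurfaces are products $P_k\times V'$ and
$P_k\times V''$, with metrics $g_k+t^2h'$ and $g_k+t^2h''$. The equation
$z^2=\phi_{k-1}+s\kappa(\rho_k)$, $s\in[0,1]$, defines a cobordism from $V'$ to
$V''$ relative to the boundary, of dimension $\dim V_k+1\ge3$. Its product with
$P_k$ inherits a $\theta$-structure from $Z$. Apply Proposition \ref{prop:bordism}.
\end{proof}

\section{From cobordism to homology}

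Theorem \ref{B} follows from Theorems \ref{thm:bundles} and \ref{thm:general}. For
Theorem \ref{A} we need the following known results. Let $x$ lie in the kernel of
$\Omega_n^\Spin(B\pi)\to ko_n(B\pi)$ or of $\Omega_n^\SO(B\pi)\to H_n(B\pi;\Z)$.
\begin{enumerate}
\item[(a)] In the spin case, an odd multiple of $x$ is represented by an
$\HP^2$-bundle with structure group $\mathrm{PSp}(3)$ (Stolz \cite{St}).
\item[(b)] In the oriented case, an odd multiple of $x$ is represented by a
disjoint union of bundles over closed manifolds, whose fibres are oriented
psc-manifolds and whose structure group is $\Z/2$, acting by isometries. They are
products when the base is orientable \cite[proof of Theorem 4.11]{RS}.
\item[(c)] Every closed oriented manifold of positive dimension is cobordant to a
$\CP^2$-bundle with structure group $\mathrm{PU}(3)\rtimes\Z/2$ (F\"uhring
\cite[Theorem 1.1]{Fu20}).
\item[(d)] After inverting $2$, the theories $ko$ and $H\Z$ are spin and oriented
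bordism with Baas--Sullivan singularities in manifolds $P_i$, compatibly with the
maps above. In the spin case the $P_i$ can be taken to be bundles as in (a) (Jung,
see \cite{RS,Fu13}). In the oriented case they are polynomial generators of
$\Omega_*^\SO[\frac12]$ (Baas \cite{Ba}), so they can be taken as in (c).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{thm:general} it suffices to show $x\in I_n^\theta$. As
$I_n^\theta$ is a subgroup, it suffices to show this for an odd multiple of $x$ and
for some $2^mx$.

For the odd multiple in the spin case, use (a) and Corollary
\ref{cor:examples}(1). In the oriented case use (b). If the base has dimension
$\ge2$, Theorem \ref{thm:bundles} applies. Otherwise the bundle is a product, and
by (c) we may replace its fibre by a $\CP^2$-bundle and use Corollary
\ref{cor:examples}(1).

By (d), some $2^mx$ bounds in the theory with singularities. So there is a compact
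manifold with corners $A^{n+1}$ over $B\pi$ with a closed face representing $2^mx$,
whose other faces are compatibly products $P_i\times A_i$. It has compatible collar
coordinates $s_i\in[0,1)$ for these faces, and a metric which splits accordingly
\cite[Sections 2 and 3]{Ha}. Let $\rho_i$ be a compactly supported function of
$s_i$ with value $1$ at $0$, and let $c\in(0,1)$ be a regular value of
$\sum\rho_i$. Then $Z=\{\sum\rho_i=c\}$ represents $2^mx$, and the sets
$U_i=Z\cap\{s_i<1\}$ form a product cover.

If $\dim V_i\le1$, then $U_i$ meets no other $U_j$, because $\dim P_j\ge4$. So
$U_i$ is a closed manifold $P_i\times V_i$, and Corollary \ref{cor:examples}(1)
applies to it. Proposition \ref{prop:cover} applies to the rest of $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(1) The group $\pi$ is torsion-free. For such groups, \cite[Theorem 1.3]{MWXYZ}
states that a closed spin psc-manifold has trivial class in $KO_n(B\pi)$. The
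cofibre of $ko\to KO$ has homotopy only in degrees $\le-4$, and $B\pi$ has a model
of dimension $\le n+4$. So $ko_n(B\pi)\to KO_n(B\pi)$ is injective, and Theorem
\ref{A} applies.

(2) By \cite[Theorem 1.1]{OA}, a closed oriented psc-manifold has trivial class in
$H_n(B\pi;\mathbb Q)$. So Theorem \ref{A} applies.

(3) The Sylow subgroups $G$ of $\pi$ are cyclic or generalised quaternion. The
groups $H_n(BG;\Z)$ together generate $H_n(B\pi;\Z)$, and each is generated by
spherical space forms of subgroups of $G$. In the non-spin case $[M]$ is therefore
a sum of classes from Corollary \ref{cor:examples}(2) and a class $x$ as above.

In the spin case we use the proof of the Gromov--Lawson--Rosenberg conjecture for
these groups (\cite{BGS}; see also \cite{KS} for odd order). It shows that for
$n\ge5$ the kernel of the index map $ko_n(BG)\to KO_n(\R[G])$ is generated by
products of closed spin manifolds with two kinds of manifolds. These are space
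forms as in Corollary \ref{cor:examples}(2), and linear bundles over $S^2$ whose
fibres are lens spaces of dimension $\ge3$. All such products carry invertible
metrics, by that corollary and Theorem \ref{thm:bundles}. The class of a
psc-manifold over $BG$ lies in this kernel. Hence, by the proof of Theorem \ref{A},
its image in $\Omega_n^\Spin(B\pi)$ lies in $I_n^\theta$.

We finish with the transfer argument of \cite{KS}. The component of $[M]$ in
$\Omega_n^\Spin$ has vanishing $\alpha$-invariant, so it lies in $I_n^\theta$. What
remains is a torsion class with a psc-representative, and so is each of its
$p$-primary parts. For a Sylow $p$-subgroup $G$, transfer followed by induction is
a $p$-local automorphism of $\Omega_n^\Spin(B\pi)$ which preserves psc-classes. It
is thus an automorphism of the finite group of $p$-primary torsion psc-classes. So
each of these is induced from a psc-class over $BG$, and lies in $I_n^\theta$.
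\end{proof}

\section{Comparison with known multiplications}\label{sec:comparison}

\subsection{Frenck's construction}
Let $n\ge6$ and let $W$ be a $\theta$-nullcobordism of a reduced manifold $M$. The
neutral element $e_W$ of \cite{Fr21} arises from $\emptyset$ by admissible
surgeries, so it is invertible. The multiplication $\mu_W$ is by construction
\cite{Fr22} induced by admissible surgeries from $M\amalg M$ to $M$. Hence
$\mu_W=\psi\circ\beta$ for an equivalence $\psi$, by Proposition \ref{prop:r}. As
$e_W$ is neutral, $\psi=\beta(e_W,\_)^{-1}$, and so $\mu_W=\mu_{e_W}$. Theorem
\ref{thm:general} thus contains the main theorem of \cite{Fr21}. Our proof does not
need the cobordism invariance of the surgery map, which is why it covers dimension
five.

\subsection{Infinite loop spaces}
For $n\ge6$, Ebert and Randal-Williams \cite[Theorem B]{ERW} show that the stable
metrics on suitable cylinders form an infinite loop space. Capping off the cylinder
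identifies this with a non-empty union of components of $\Rp(M_0)$; see
\cite[Section 4.3]{Fr21}. Consequently, if $n\ge6$ and $M$ is as in Theorem
\ref{A}, Theorem \ref{B} or Corollary \ref{C}, then a non-empty union of components
of $\Rp(M)$ is an infinite loop space.

\subsection{The remaining case}
\begin{que}
Does $I_n^\theta$ contain the class of every psc-manifold, for $n\ge5$?
\end{que}
By Theorem \ref{thm:general}, a positive answer would remove every hypothesis
except $\Rp(M)\neq\emptyset$, and would prove the conjecture of Ebert and Wiemeler.
It would follow from Proposition \ref{prop:fibrewise} for $q=1$, since Proposition
\ref{prop:bordism} would then apply to the interval. Our proof does not reach this
case: for $q=1$ the term $8a-4\eps^2\Delta\chi$ in the proof of Lemma
\ref{lem:thin}, which comes from the circle $\{|y|=\mathrm{const}\}$, is absent.

\end{document}
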